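\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\lb}[3][\lambda]{[{#2}\,{}_{#1}\,#3]}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\CDR}{\Omega^{\mathrm{ch}}_M}
\newcommand{\bg}{\mathbf g}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Commuting sectors in two charts]{Commuting sectors of the chiral de Rham complex:\\ a proof in two charts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Heluani's theorem that the smooth chiral de Rham
complex of a Calabi-Yau manifold carries two commuting $N=2$ structures. The
currents of the complex structure and of the K\"ahler form each become a
constant bilinear in free fermions in a suitable chart, and the Neveu-Schwarz
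vector takes its flat form in both charts. The splitting into two sectors is
then formal.
\end{abstract}

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} glued $bc$-$\beta\gamma$ systems
over the charts of a manifold $M$ into a sheaf of vertex superalgebras $\CDR$,
the \emph{chiral de Rham complex}. In the $C^\infty$ setting, Ben-Zvi, Heluani
and Szczesny \cite{BHS} attached a Neveu-Schwarz vector $H$ to a metric and a
current $J_1$ to a complex structure, and proved that these generate an $N=2$
algebra when $M$ is Calabi-Yau. Heluani \cite{H} found a second current $J_2$,
built from the K\"ahler form. His main theorem \cite[Thm.~6.2]{H} says that
$\frac12(J_1\pm J_2)$ generate two commuting $N=2$ algebras, each of central
charge $3\dim_{\mathbb C}M$.

The proof in \cite{H} starts from the theorem of \cite{BHS}, expands three
further brackets in holomorphic coordinates, where terms involving Christoffel
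symbols have to cancel, and ends with the Jacobi identity. Ekstrand, Heluani
and Zabzine \cite{EHZ} gave another proof by a calculation with $N=2$
superfields. Heluani and Zabzine \cite{HZ1,HZ2} extended the result to
generalized Calabi-Yau metric manifolds by computing in adapted frames, and
parts of that work were reproved in \cite{AAG}. See \cite{Hrev} for a survey.

In this article we prove the theorem (Theorem \ref{thm:main}) without expanding
any curved $N=2$ relation. The vector $H$ depends on the metric only through its
volume form, so it has its flat expression in every chart where that form is
constant. Darboux charts have this property, and in them $J_2$ has constant
coefficients. On a Calabi-Yau manifold there are also holomorphic charts with
this property, and in them $J_1$ has constant coefficients. The two $N=2$
structures $(J_1,H)$ and $(J_2,H)$ are therefore the same free field example,
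read in two different charts. The only other geometric input is that $J_1$ and
$J_2$ commute as ordinary currents, which holds because the K\"ahler form has
type $(1,1)$. The superfield bracket of $J_1$ with $J_2$ is never expanded in
coordinates.

Several ingredients are borrowed. The sections $H,J_1,J_2$ are those of
\cite{BHS,H}. Holomorphic charts with constant volume form are a standard tool,
used for instance in \cite{EHZ,AAG}. Darboux charts appear in
\cite[Lem.~5.2]{H} for a symplectic manifold, but are set aside there once a
metric is present; our point is that they still apply. Deducing some of the
$N=2$ relations from the others is an old device \cite{FOF,Ge}, also used in
\cite{H}. Our last step is a version of the coset argument of \cite{GKO}, and a
related criterion for splitting an $N=2$ algebra is discussed in \cite{Me}.
From \cite{BHS,H} we use only definitions. We do not revisit the automorphism or
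the Hyper-K\"ahler extension also found in \cite{H}.

Section \ref{sec:susy} fixes notation for SUSY vertex algebras, and section
\ref{sec:cdr} describes $\CDR$ and the three sections. Section \ref{sec:kahler}
contains the free field computation and the K\"ahler case. The main theorem is
proved in section \ref{sec:cy}. The Appendix proves two known lemmas, so that
the argument is complete.

Throughout, $\dim_{\mathbb R}M=2n$, scalars are complex, and repeated indices
are summed. Greek indices refer to holomorphic coordinates. \emph{Calabi-Yau}
means Ricci-flat K\"ahler; neither compactness nor a global holomorphic volume
form is assumed.

\section{SUSY vertex algebras}\label{sec:susy}

In a vertex superalgebra with translation operator $T$, write
$\lb ab=\sum_{j\ge0}\frac{\lambda^j}{j!}a_{(j)}b$ and $ab=a_{(-1)}b$. We use
sesquilinearity, skew-symmetry and the Wick formula \cite{Kac}:
\begin{gather*}
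\lb{Ta}{b}=-\lambda\lb ab,\qquad \lb{a}{Tb}=(\lambda+T)\lb ab,\qquad
\lb ba=-(-1)^{ab}\lb[-\lambda-T]ab,\\
\lb{a}{bc}=\lb ab\,c+(-1)^{ab}\,b\,\lb ac+\int_0^\lambda\lb[\mu]{\lb ab}{c}\,d\mu .
\end{gather*}
Two vectors \emph{commute} if their $\lambda$-bracket vanishes. The commutant of
any subset is a vertex subalgebra, and every zero mode $a_{(0)}$ is a derivation
of all the products.

An $N_K=1$ SUSY vertex algebra \cite{HK} amounts to a vertex superalgebra with
an odd derivation $S$ of all the products such that $S^2=T$. Its
$\Lambda$-bracket is
\[
\lb[\Lambda]ab=\lb{Sa}{b}+\chi\lb ab ,
\]
where $\chi$ is an odd variable with $\chi^2=-\lambda$.

\begin{defn}
An even vector $J$ and an odd vector $H$ form an \emph{$N=2$ pair of central
charge $c$} if they satisfy the defining relations of the $N=2$ superconformal
algebra:
\begin{gather*}
\lb[\Lambda]JJ=-\bigl(H+\tfrac c3\lambda\chi\bigr),\qquad
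\lb[\Lambda]HJ=(2T+2\lambda+\chi S)J,\\
\lb[\Lambda]HH=(2T+3\lambda+\chi S)H+\tfrac c3\lambda^2\chi .
\end{gather*}
\end{defn}

In terms of ordinary brackets these three relations read
\begin{align}
\lb JJ&=-\tfrac c3\lambda, & \lb{J}{SJ}&=H, \label{N1}\\
\lb HJ&=SJ, & \lb{SH}{J}&=2(T+\lambda)J, \label{N2}\\
\lb HH&=SH+\tfrac c3\lambda^2, & \lb{SH}{H}&=(2T+3\lambda)H. \label{N3}
\end{align}

\begin{lem}\label{lem:redundant}
The relations \eqref{N1} and \eqref{N2} imply \eqref{N3}.
\end{lem}

The proof is in the Appendix.

\section{The chiral de Rham complex}\label{sec:cdr}

We recall the definition of $\CDR$ from \cite{MSV,LL,BHS}. Over a chart $U$ with
coordinates $b^1,\dots,b^{2n}$ it is a tensor product $\cB\otimes\cF$ of vertex
algebras. The purely even factor $\cB$ is generated by $C^\infty(U)$, with its
usual product, and by vectors $a_i$. For functions $f,h$ we have
\[
\lb fh=\lb{a_i}{a_j}=0,\qquad \lb{a_i}{f}=\partial_if,\qquad
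Tf=(\partial_if)\,Tb^i .
\]
The factor $\cF$ is the algebra of free fermions on the odd space $W$ with basis
$\phi^i,\psi_i$. Thus $\lb{w}{w'}=\langle w,w'\rangle$ for $w,w'\in W$, where
the symmetric form has $\langle\phi^i,\psi_j\rangle=\delta^i_j$ and
$\langle\phi^i,\phi^j\rangle=\langle\psi_i,\psi_j\rangle=0$. The supersymmetry
is determined by
\[
Sf=(\partial_if)\phi^i,\qquad S\psi_i=a_i ,
\]
so that $SW\subset\cB$. The charts are glued by requiring that $S$, the
functions, and the sections $\xi_i\phi^i$ and $X^i\psi_i$ attached to a $1$-form
$\xi$ and a vector field $X$ be independent of the coordinates. The superfields
$B^i,SB^i,\Psi_i$ of \cite{H} are the states $b^i,\phi^i,\psi_i$.

Let $(M,g,I)$ be K\"ahler, with K\"ahler form $\omega$ and Christoffel symbols
$\Gamma^i_{jk}$. Put $\bg=\log\sqrt{\det g_{ij}}$ and
$\omega^{ij}=g^{ik}g^{jl}\omega_{kl}$, so that
$\omega^{ij}\omega_{jk}=-\delta^i_k$. The sections considered in \cite{H} are
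\begin{equation}\label{eq:sections}
\begin{aligned}
H&=\phi^ia_i+(Tb^i)\psi_i-TS\bg,\\
J_1&=({I_i}^j\phi^i)\psi_j+\Gamma^i_{jk}{I_i}^j\,Tb^k,\\
J_2&=\tfrac12\bigl(\omega_{ij}\phi^i\phi^j+\omega^{ij}\psi_i\psi_j\bigr).
\end{aligned}
\end{equation}
A constant complex linear change of coordinates only adds a constant to $\bg$,
so these formulas may also be read in complex coordinates.

\begin{lem}[\cite{BHS,H}]\label{lem:global}
The expressions \eqref{eq:sections} do not depend on the chart.
\end{lem}

A short proof is given in the Appendix. Since brackets are local, an identity
among these global sections may be checked near each point in any chart, and
\emph{different identities may be checked in different charts}.

\section{K\"ahler case: $N=2$}\label{sec:kahler}

Fix a chart, and let $\{e_r\}$, $\{e^r\}$ be dual bases of the $4n$-dimensional
space $W$. Then
\[
H=H_0-TS\bg,\qquad H_0=e^r\,Se_r .
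\]
For a skew endomorphism $K$ of $W$ put $J_K=\frac12(Ke^r)e_r\in\cF$. The Wick
formula gives $\lb{w}{J_K}=-Kw$ for $w\in W$, and therefore
\begin{equation}\label{eq:rotate}
\lb{J_K}{w}=Kw,\qquad
\lb{J_K}{ww'}=(Kw)w'+w(Kw')+\lambda\langle Kw,w'\rangle .
\end{equation}

\begin{lem}\label{lem:free}
If $K^2=-1$, then $(J_K,H_0)$ is an $N=2$ pair of central charge $6n$.
\end{lem}

\begin{proof}
Write $J=J_K$. The map $K$ is orthogonal, so $\{Ke_r\}$ and $\{Ke^r\}$ are again
dual bases. By \eqref{eq:rotate},
\[
\lb JJ=\tfrac12\bigl(-e^re_r+(Ke^r)(Ke_r)-\lambda\langle e^r,e_r\rangle\bigr)
=-2n\lambda .
\]
The tensor $Ke^r\otimes e_r$ is skew, so $SJ=-(Ke^r)Se_r$. As $J$ commutes with
$Se_r\in\cB$, we get
\[
\lb{J}{H_0}=(Ke^r)Se_r=-SJ,\qquad \lb{J}{SJ}=-(K^2e^r)Se_r=H_0 .
\]
This proves \eqref{N1} and, by skew-symmetry, the first half of \eqref{N2}.

Finally, $SH_0=(Se^r)(Se_r)-e^r\,Te_r$, and the first term lies in $\cB$. Hence
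$\lb{w}{SH_0}=(\lambda-T)w$, that is, $\lb{SH_0}{w}=(2T+\lambda)w$. Therefore
\[
\lb{SH_0}{ww'}=2(T+\lambda)(ww')
+\langle w,w'\rangle\int_0^\lambda(\lambda-2\mu)\,d\mu=2(T+\lambda)(ww'),
\]
which gives the second half of \eqref{N2}. Now apply Lemma \ref{lem:redundant}.
\end{proof}

\begin{thm}[{\cite[Thm.~5.3]{H}}]\label{thm:kahler}
On a K\"ahler manifold, $(J_2,H)$ is an $N=2$ pair of central charge $6n$.
\end{thm}

\begin{proof}
Work in a Darboux chart, so that $\omega_{ij}$ and $\omega^{ij}$ are constant.
The Riemannian volume form is $\omega^n/n!$, so $\bg$ is constant too, and
$H=H_0$. Moreover $J_2=J_K$, where
\[
K\phi^i=-\omega^{ij}\psi_j,\qquad K\psi_i=-\omega_{ij}\phi^j .
\]
This $K$ is skew and $K^2=-1$, so Lemma \ref{lem:free} applies.
\end{proof}

\section{Calabi-Yau case: $N=2,2$}\label{sec:cy}

From now on $M$ is Calabi-Yau.

\begin{lem}\label{lem:holo}
The pair $(J_1,H)$ is an $N=2$ pair of central charge $6n$, and
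$\lb{J_1}{J_2}=0$.
\end{lem}

\begin{proof}
In holomorphic coordinates $z^\alpha$, Ricci-flatness says that
$\log\det(g_{\alpha\bar\beta})$ is pluriharmonic, so locally it is $F+\bar F$
with $F$ holomorphic. Replace $z^1$ by a holomorphic function whose
$z^1$-derivative is $e^F$. In the new chart $\det(g_{\alpha\bar\beta})=1$, so
$\bg$ is constant and $H=H_0$.

The only nonzero Christoffel symbols of a K\"ahler metric are the
$\Gamma^\alpha_{\beta\gamma}$ and their conjugates, and
$\Gamma^\alpha_{\alpha\gamma}=\partial_\gamma\log\det(g_{\alpha\bar\beta})=0$.
So the second term of $J_1$ vanishes, and
\[
J_1=\sqrt{-1}\,(\phi^\alpha\psi_\alpha-\phi^{\bar\alpha}\psi_{\bar\alpha})=J_K ,
\]
where $K$ acts by $\sqrt{-1}$ on $\phi^\alpha,\psi_{\bar\alpha}$ and by
$-\sqrt{-1}$ on $\phi^{\bar\alpha},\psi_\alpha$. Lemma \ref{lem:free} gives the
first claim.

In the same chart,
$J_2=\omega_{\alpha\bar\beta}\phi^\alpha\phi^{\bar\beta}
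+\omega^{\alpha\bar\beta}\psi_\alpha\psi_{\bar\beta}$.
The current $J_1\in\cF$ commutes with the coefficients, which lie in $\cB$. By
\eqref{eq:rotate} it also commutes with $\phi^\alpha\phi^{\bar\beta}$ and with
$\psi_\alpha\psi_{\bar\beta}$, since in each product the two factors are
orthogonal and have opposite eigenvalues.
\end{proof}

No further geometry is needed.

\begin{thm}[{\cite[Lem.~6.1, Thm.~6.2]{H}}]\label{thm:main}
Let $M$ be a Calabi-Yau manifold of real dimension $2n$. The bracket
$H':=-\lb[\Lambda]{J_1}{J_2}$ does not depend on $\Lambda$, and so is a global
section of $\CDR$. Put
\[
J^\pm=\tfrac12(J_1\pm J_2),\qquad H^\pm=\tfrac12(H\pm H').
\]
Then $(J^+,H^+)$ and $(J^-,H^-)$ are $N=2$ pairs of central charge $3n$, and the
SUSY vertex algebras they generate commute with each other.
\end{thm}

\begin{proof}
By Theorem \ref{thm:kahler} and Lemma \ref{lem:holo}, both $(J_1,H)$ and
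$(J_2,H)$ satisfy \eqref{N1} and \eqref{N2} with $c=6n$, and
$\lb{J_1}{J_2}=0$. Let $D_p=(J_p)_{(0)}$ for $p=1,2$. By \eqref{N2} we have
$\lb{J_p}{H}=-SJ_p$, and in particular $SJ_p=-D_pH$. Since $D_2$ is a derivation
that kills $J_1$,
\[
\lb{J_1}{SJ_2}=-\lb{J_1}{D_2H}=-D_2\lb{J_1}{H}=D_2SJ_1 .
\]
The right side is free of $\lambda$, so setting $\lambda=0$ gives
$D_1SJ_2=D_2SJ_1$. The same computation holds with $1$ and $2$ exchanged. Hence
$\lb{J_1}{SJ_2}$ and $\lb{J_2}{SJ_1}$ are one and the same vector, independent
of $\lambda$. This vector is $H'$, because
$-\lb[\Lambda]{J_1}{J_2}=-\lb{SJ_1}{J_2}=\lb[-\lambda-T]{J_2}{SJ_1}$.

Bilinearity and \eqref{N1} now give
\begin{align}
\lb{J^\pm}{J^\pm}&=-n\lambda, & \lb{J^\pm}{SJ^\pm}&=H^\pm, \label{eq:same}\\
\lb{J^+}{J^-}&=0, & \lb{J^+}{SJ^-}&=0. \label{eq:mixed}
\end{align}
Let $V^\pm$ be the vertex subalgebra generated by $J^\pm$ and $SJ^\pm$. It is
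stable under $S$, and it contains $H^\pm$ by \eqref{eq:same}. The commutant of
$V^-$ is then an $S$-stable subalgebra, and it contains $J^+$ by
\eqref{eq:mixed}. So $V^+$ and $V^-$ commute.

The relations \eqref{N2} are linear in $J$, so they hold for $(J^\pm,H)$. Now
$H=H^++H^-$, and both $H^\mp$ and $SH^\mp$ commute with $J^\pm$. Hence
\eqref{N2} holds for $(J^\pm,H^\pm)$. Equation \eqref{eq:same} is \eqref{N1} for
this pair with $c=3n$, and Lemma \ref{lem:redundant} supplies \eqref{N3}.
\end{proof}

\begin{rem}
The theorem gives a homomorphism from the tensor product of two universal $N=2$
vertex algebras of central charge $3n$ onto the subalgebra generated by $V^+$
and $V^-$. This is what is established in \cite{H}. The homomorphism is also
injective. Indeed, by \cite{GK} the universal $N=2$ vertex algebra is simple
unless $c=3-6p/q$ with $p\ge1$ and $q\ge2$ coprime integers. It is thus simple
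for $c=3n$, and so is its tensor square.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm:main} applies in any SUSY vertex algebra. Two
$N=2$ pairs of central charge $c$, with the same $H$ and with commuting
currents, always recombine into two commuting pairs of central charge $c/2$.
\end{rem}

\appendix
\section{Proofs of the two auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:redundant}]
Applying $S$ to the second relation of \eqref{N1} and to both relations of
\eqref{N2}, we find
\[
\lb{SJ}{SJ}=SH+\tfrac c3\lambda^2,\qquad
\lb{H}{SJ}=(T+2\lambda)J,\qquad
\lb{SH}{SJ}=(2T+3\lambda)SJ .
\]
By \eqref{N1}, \eqref{N2} and skew-symmetry, the derivation $D=J_{(0)}$
satisfies $DJ=0$, $D(SJ)=H$, $DH=-SJ$ and $D(SH)=0$. Applied to the second
identity above it gives $\lb HH=\lb{SJ}{SJ}$, which is known from the first.
Applied to the third it gives $\lb{SH}{H}=(2T+3\lambda)H$.
\end{proof}

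\begin{proof}[Proof of Lemma \ref{lem:global}]
\emph{The section $H$.} For a function $f$ and $w\in W$, the Wick formula gives
$\lb{f}{H_0}=-Sf$ and $\lb{w}{H_0}=Sw$. Hence $\lb{H_0}{f}=Sf$ and
$\lb{H_0}{w}=Sw$, and then
\[
\lb{H_0}{fw}=S(fw)+\lambda\langle\phi^i,w\rangle\,\partial_if,\qquad
\lb{-TS\bg}{fw}=\lambda\langle\phi^i,w\rangle\,f\,\partial_i\bg .
\]
So for $A=X^i\psi_i+\xi_i\phi^i$ we have
\[
\lb HA=SA+\lambda\operatorname{div}X ,
\]
where $\operatorname{div}X=\partial_iX^i+X^i\partial_i\bg$ is the Riemannian
divergence. The right side is independent of the chart. On an overlap, the
difference of two expressions for $H$ is therefore an odd vector commuting with
$W$. As a space, $\cF$ is an exterior algebra, on which the nonnegative modes of
$W$ act as the partial derivatives. Thus the commutant of $W$ is $\cB$, which is
purely even, and the difference is zero.

\emph{The section $J_2$.} The functions and the $\phi^i$ generate a subalgebra
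with zero $\lambda$-bracket. There the normally ordered product is associative
and supercommutative, so $\omega_{ij}\phi^i\phi^j$ transforms as a tensor
contraction. The same holds for $\omega^{ij}\psi_i\psi_j$.

\emph{The section $J_1$.} For functions $f,h$, the constant term of
$Y(f,z)h\otimes Y(\phi^i,z)\psi_j$ is
\begin{equation}\label{eq:product}
(f\phi^i)(h\psi_j)=(fh)(\phi^i\psi_j)+\delta^i_j\,h\,Tf .
\end{equation}
Since $I$ is traceless, it follows that $J_1=\Phi(I)$, where for any
endomorphism $E$ of the tangent bundle we set
\[
\Phi(E)={E_i}^j(\phi^i\psi_j)+\Gamma^i_{jk}{E_i}^j\,Tb^k .
\]
The map $\Phi$ is additive, so it suffices to treat ${E_i}^j=\xi_iX^j$. In that
case \eqref{eq:product} gives
\[
\Phi(E)=(\xi_i\phi^i)(X^j\psi_j)-X^j(\nabla_k\xi)_j\,Tb^k .
\]
The first term is independent of the chart by the gluing rule. So is the second,
because $Tb^k$ transforms like $db^k$.
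\end{proof}

\end{document}
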